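\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Dynamical stability of minimal submanifolds with multiplicity}
\author{Claude}
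\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a compact oriented minimal submanifold $\Sigma$, of any codimension, attracts at an exponential rate all nearby integral Brakke flows obeying a given mass bound. For a bound between $Q$ and $Q+1$ times the volume of $\Sigma$, this happens exactly when the second variation is positive on Almgren's $Q$-valued normal sections, and its lowest eigenvalue is the optimal rate. We also show that, in the dynamical stability theorem of Lotay and Schulze \cite{LS}, strong stability can be weakened to the necessary condition that $\Sigma$ be an isolated local minimiser, and that for the flows constructed by Ilmanen the sharp mass threshold is three times the volume. We give applications to complex and special Lagrangian submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n$ be a closed, connected, embedded minimal submanifold of a Riemannian manifold $(M^{n+m},g)$, with volume $|\Sigma|$, and let $U_r$ be its tubular neighbourhood of radius $r$. The second variation of volume along a normal field $u$ is $\int_\Sigma|\nabla^\perp u|^2+\langle\cB u,u\rangle$, where
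$$\langle\cB v,v\rangle=-\sum_{i=1}^n\langle R(e_i,v)v,e_i\rangle-|A_v|^2 .$$
Here $(e_i)$ is an orthonormal basis of $T\Sigma$ and $A_v$ is the shape operator. Tsai and Wang \cite{TW} call $\Sigma$ \emph{strongly stable} if $\cB$ is positive definite at every point. Under this condition they proved that $\Sigma$ is locally unique and attracts the mean curvature flow of its $C^1$-small perturbations. Lotay and Schulze carried this over to weak flows.

\begin{theorem}[Theorem 1.4, \cite{LS}]\label{thm:LS}
If $\Sigma$ is oriented and strongly stable, then it has a tubular neighbourhood $U$ with the following property. Every enhanced Brakke flow starting at an integral cycle $\Gamma$, homologous to $\Sigma$ in $U$ and of mass $\bfM[\Gamma]<2|\Sigma|$, converges smoothly to $\Sigma$.
\end{theorem}

For perturbations that are small in a strong norm, strict stability is enough by work of Naito \cite{Naito}; see also Simon \cite{Simon83}, and Lee--Tsai \cite{LT} for $C^1$-small Lagrangian perturbations. Strict stability also suffices for two-sided hypersurfaces, where it yields a foliation by barriers; see for instance \cite{MS}. In higher codimension a weak flow near $\Sigma$ can have several sheets, which may wind around $\Sigma$ or branch. Ordinary stability does not see such deformations, and indeed it need not pass to finite covers, cf.~\cite{FS}.

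We therefore test the second variation on Lipschitz $Q$-valued normal sections $u=\sum_{i=1}^Q[\![u_i]\!]$, in the sense of Almgren \cite{Almgren,DS11}. Writing $|u|^2=\sum_i|u_i|^2$, we set
$$\cJ(u)=\int_\Sigma\sum_{i=1}^Q\big(|\nabla^\perp u_i|^2+\langle\cB u_i,u_i\rangle\big),\qquad
\lambda_Q=\inf_{u\not\equiv0}\frac{\cJ(u)}{\int_\Sigma|u|^2}.$$
The functional $\cJ$ was studied by Stuvard \cite{Stuvard}. The number $\lambda_1$ is the lowest eigenvalue of the Jacobi operator. Appending zero values shows that $\lambda_1\geq\lambda_2\geq\cdots$, and all of these numbers are positive if $\Sigma$ is strongly stable.

For a Brakke flow $\{\mu_t\}_{t\geq0}$ let $h(t)$ be the largest distance from a point of $\spt\mu_t$ to $\Sigma$, with $h(t)=0$ if $\mu_t=0$. Our main result says that $\lambda_Q$ is the exact decay rate of $h$.

\begin{theorem}\label{thm:main}
Let $Q\in\N$ and $Q|\Sigma|<\Lambda<(Q+1)|\Sigma|$.
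\begin{itemize}
\item[$(i)$] If $0<\lambda<\lambda_Q$, there are $\eps,C>0$ such that every integral $n$-Brakke flow with $\mu_0(M)\leq\Lambda$ and $h(0)\leq\eps$ satisfies
\begin{equation}\label{eq:decay}
h(t)\leq Ce^{-\lambda t}h(0)\quad\text{for all }t\geq0 .
\end{equation}
Moreover $\mu_t\to\theta\,\cH^n\res\Sigma$ as $t\to\infty$ for some $\theta\in\{0,\dots,Q\}$, and the convergence is smooth if $\theta=1$.
\item[$(ii)$] Let $\Sigma$ be oriented and $\lambda_Q$ of any sign. There is $c>0$ such that, for all $T,\eps>0$, some enhanced Brakke flow, starting at a cycle homologous to $Q\Sigma$ in $U_\eps$ and of mass at most $\Lambda$, satisfies
$$h(T)\geq c\,e^{-\lambda_QT}h(0)>0 .$$
If $\lambda_Q<0$, this flow can be chosen so that it either leaves a fixed neighbourhood of $\Sigma$ or has $\inf_t h(t)>0$.
\end{itemize}
In particular, an oriented $\Sigma$ is exponentially stable among integral Brakke flows of mass at most $\Lambda$ if and only if $\lambda_Q>0$.
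\end{theorem}

Applied to static flows, $(i)$ gives local uniqueness.

\begin{corollary}\label{cor:unique}
If $\lambda_Q>0$ and $\Lambda<(Q+1)|\Sigma|$, then every stationary integral $n$-varifold of mass at most $\Lambda$, supported close enough to $\Sigma$, is a multiple of $\Sigma$.
\end{corollary}

In the homology class of $\Sigma$ we can also treat degenerate minimisers and find the best mass threshold. We call an enhanced Brakke flow \emph{cyclic} if its varifolds and currents agree mod $2$. White \cite{White} showed that the flows constructed by Ilmanen have this property; see Theorem \ref{thm:existence}.

\begin{theorem}\label{thm:three}
Let $\Sigma$ be oriented and $|\Sigma|<\Lambda<3|\Sigma|$. The following are equivalent.
\begin{itemize}
\item[$(a)$] In some $C^\infty$-neighbourhood of $\Sigma$, no submanifold has smaller volume and no other submanifold is minimal.
\item[$(b)$] For each $\rho>0$ there is $\eps>0$ such that every cyclic enhanced Brakke flow, starting at a cycle $\Gamma$ homologous to $\Sigma$ in $U_\eps$ with $\bfM[\Gamma]\leq\Lambda$, stays in $U_\rho$ and converges smoothly to $\Sigma$.
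\end{itemize}
If $\Lambda<2|\Sigma|$, the word ``cyclic'' may be omitted. If $\Lambda>3|\Sigma|$, then $(b)$ is false for every $\Sigma$.
\end{theorem}

Every strictly stable $\Sigma$ satisfies $(a)$. The endpoint masses are covered by the next statement, which contains Theorem \ref{thm:LS}.

\begin{corollary}\label{cor:end}
Let $\Sigma$ be oriented. If $\lambda_2>0$, the conclusion of Theorem \ref{thm:LS} holds for $\bfM[\Gamma]\leq2|\Sigma|$. If $\lambda_3>0$, it holds for cyclic flows with $\bfM[\Gamma]\leq3|\Sigma|$.
\end{corollary}

\begin{remark}
The neighbourhood in Theorem \ref{thm:main} depends on $\Lambda$. In Section \ref{sec:mass} we show that this is unavoidable, even when $\inf_Q\lambda_Q>0$, and we give a condition weaker than strong stability under which the dependence disappears. We do not have a necessary and sufficient condition for this. Nor do we decide whether slower, non-exponential convergence holds when $\lambda_Q=0$ and $Q\geq2$.
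\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:mult}, and Theorem \ref{thm:three} in Section \ref{sec:min}. In Section \ref{sec:app} we show that a holomorphic curve of negative self-intersection in any K\"ahler surface has $\lambda_Q>0$ for all $Q$, and we remove the curvature hypothesis from the application in \cite{LS} to Lagrangian mean curvature flow.

\section{Extension to higher multiplicity}\label{sec:mult}

We take $M$ compact and isometrically embedded in $\R^N$. Only the metric near $\Sigma$ matters, so the results apply in any $M$ to flows that stay in a compact set over bounded time intervals.

An integral $n$-Brakke flow is a family of Radon measures $\{\mu_t\}_{t\geq0}$ such that, for almost every $t$, $\mu_t$ is the mass measure of an integral $n$-varifold with weak mean curvature $\bfH\in L^2(\mu_t)$, and
\begin{equation}\label{eq:brakke}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\!\!\int\partial_t\phi+\langle\nabla\phi,\bfH\rangle-\phi|\bfH|^2\,d\mu_t\,dt
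\end{equation}
for all $t_1\leq t_2$ and all $C^2$ functions $\phi\geq0$ of space and time. We write $S$ for the tangent plane, and recall that $\bfH\perp S$ almost everywhere \cite[5.8]{Brakke}.

\begin{theorem}[Ilmanen {\cite[\S8.1]{Ilmanen}}, White {\cite[\S4]{White}}]\label{thm:existence}
For every integral $n$-cycle $\Gamma$ in $M$ there are an integral Brakke flow with $\mu_0=\|\Gamma\|$ and a locally integral current $\mathcal T$ in $M\times[0,\infty)$ with $\partial\mathcal T=\Gamma$ such that:
\begin{itemize}
\item[$(i)$] the mass of $\mathcal T$ is absolutely continuous in time, and the time slices $\Gamma_t$, viewed in $M$, satisfy $\|\Gamma_t\|\leq\mu_t$ for all $t$;
\item[$(ii)$] for almost every $t$, $\mu_t-\|\Gamma_t\|$ is twice the mass measure of an integral varifold.
\end{itemize}
\end{theorem}

An \emph{enhanced Brakke flow} starting at $\Gamma$ is any such pair with property $(i)$, and it is \emph{cyclic} if $(ii)$ also holds. White states his results in Euclidean space; they apply to $M$ through the embedding. By $(i)$, the $\Gamma_t$ are integral cycles depending weakly continuously on $t$.

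\subsection{Geometry near $\Sigma$}
Fix a small $r_0>0$ and put $U=U_{r_0}$. Write $p\in U$ as $\exp_x(v)$ with $x=\pi(p)\in\Sigma$ and $v\in N_x\Sigma$. Let $\psi$ be a smooth function on $M$ which equals $|v|^2$ on $U$ and is at least $r_0^2$ elsewhere. Parallel transport along the normal geodesic identifies $T_pM$ with $T_x\Sigma\oplus N_x\Sigma$, and we split $\xi=\xi^\top+\xi^\perp$ accordingly. The \emph{tilt} $\tau$ of an $n$-plane $S$ with orthonormal basis $(\xi_i)$ is given by $\tau^2=\sum_i|\xi_i^\perp|^2$.

We call a continuous function $G$ of $n$-planes over $U$ \emph{admissible} if, for some $c,C>0$,
\begin{equation}\label{eq:adm}
G\geq c\tau^2-C|v|^2,\qquad
\big|G-\tau^2-\langle\cB v,v\rangle\big|\leq C(|v|+\tau^2)(\tau^2+|v|^2).
\end{equation}
Let $J_S\pi$ be the Jacobian of $\pi$ along $S$. The first computation below is essentially that of \cite[Proposition 4.1]{TW}.

\begin{lemma}\label{lem:adm}
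For $r_0$ and $\kappa>0$ small, the functions
$$G_1=\tfrac12\dv_S\nabla\psi,\qquad G_2=2(1-J_S\pi),\qquad G_3=(1+\kappa)G_2-\kappa G_1$$
are admissible. More precisely,
\begin{equation}\label{eq:G1}
G_1=\tau^2+\langle\cB v,v\rangle+O\big(|v|(\tau^2+|v|^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Given $\xi\in T_pM$, put $X=d\pi(\xi)$ and $W=\nabla^\perp_\xi v$. Then $\xi=Y(1)$, where $Y$ is the Jacobi field along $s\mapsto\exp_x(sv)$ with $Y(0)=X$ and $Y'(0)=W-A_vX$. Up to errors $O(|v|^2|W|+|v|^3|X|)$, the Jacobi equation gives
\begin{equation}\label{eq:jac}
\xi=X+W-A_vX-\tfrac12R(X,v)v,\qquad Y'(1)=W-A_vX-R(X,v)v .
\end{equation}
In particular,
\begin{equation}\label{eq:XW}
X=\xi^\top+O(|v||\xi|),\qquad W=\xi^\perp+O(|v|^2|\xi|).
\end{equation}
Let $R_vX=(R(X,v)v)^\top$. Since $\frac12\nabla^2\psi(\xi,\xi)=\langle Y'(1),\xi\rangle$, we find
\begin{equation}\label{eq:hess}
\tfrac12\nabla^2\psi(\xi,\xi)=|\xi^\perp|^2-\langle(A_v+A_v^2+R_v)\xi^\top,\xi^\top\rangle+O(|v|^2|\xi||\xi^\perp|+|v|^3|\xi|^2).
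\end{equation}
The operator $I-\sum_i\xi_i^\top\otimes\xi_i^\top$ on $T_x\Sigma$ is non-negative with trace $\tau^2$, and $\tr A_v=0$. Summing \eqref{eq:hess} over the basis $(\xi_i)$ therefore gives \eqref{eq:G1}.

Next, $\det(I-A_v-\frac12R_v)=1+\frac12\langle\cB v,v\rangle+O(|v|^3)$. If $\vartheta_i$ are the principal angles between $S$ and $T_x\Sigma$, then \eqref{eq:jac} yields
$$G_2=2\Big(1-\prod_i\cos\vartheta_i\Big)+\langle\cB v,v\rangle+O\big(|v|(\tau^2+|v|^2)\big).$$
As $\tau^2=\sum_i\sin^2\vartheta_i\leq n$, the first term equals $\tau^2+O(\tau^4)$ and is at least $2(1-e^{-\tau^2/2})\geq c\tau^2$. So $G_1$ and $G_2$ are admissible. Finally $|G_2-G_1|\leq C(\tau^2+|v|^2)$, so $G_3$ is admissible for small $\kappa$.
\end{proof}

An integral cycle $\Gamma$ in $U$ has a \emph{degree} $d$, defined for oriented $\Sigma$ by $\pi_\#\Gamma=d\Sigma$. It is homologous to $d\Sigma$ in any tubular neighbourhood containing it. As long as an enhanced Brakke flow stays in $U$, the degree of $\Gamma_t$ is continuous in $t$, hence constant. The area formula then gives
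\begin{equation}\label{eq:degree}
|d|\,|\Sigma|\leq\int J_S\pi\,d\|\Gamma_t\|\leq(1+Ch(t)^2)\,\mu_t(M).
\end{equation}

We use the following short-time estimates, proved in Appendix \ref{app}. There is $C_0=C_0(M,\Sigma)$ such that, for every integral Brakke flow and $T\geq1$ with $e^{C_0T}h(0)<r_0$,
\begin{equation}\label{eq:short}
h(t)\leq e^{C_0t}h(0)\quad\text{on }[0,T],\qquad h(T)^2\leq C_0\,\mu_{T-1}(\psi).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\{\mu^j_t\}$ be integral Brakke flows with uniformly bounded masses and $h_j(0)\to0$. A subsequence converges, for every $t$, to a Brakke flow $\bar\mu_t$. There is a non-increasing integer-valued function $\theta$ such that $\bar\mu_t=\theta(t)\cH^n\res\Sigma$ at every $t>0$ where $\theta$ is continuous. Moreover:
\begin{itemize}
\item[$(i)$] If the flows are time translates of enhanced flows and have degree one at time $0$, then $\theta\geq1$. If they are also cyclic, then $\theta$ is odd almost everywhere.
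\item[$(ii)$] If $\theta\equiv1$, then on each compact subset of $(0,\infty)$ the flows are eventually smooth flows of normal graphs, converging smoothly to $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Ilmanen's compactness theorem \cite[\S7]{Ilmanen} gives an integral limit flow, which is supported in $\Sigma$ by \eqref{eq:short}. Since $\bfH\perp\Sigma$, the constancy theorem shows that $\bar\mu_t$ is an integer multiple of $\cH^n\res\Sigma$ for almost every $t$. Then $\bfH=0$, so $\bar\mu_t(\phi)$ is non-increasing for every $\phi\geq0$. The first claim follows.

The bound $\theta\geq1$ comes from \eqref{eq:degree}. For almost every $t$, Fatou's lemma gives a subsequence along which the varifolds at time $t$ converge with bounded first variation. In the cyclic case their reductions mod $2$ are cycles. By White's theorem \cite[Theorem 1.1]{White}, these cycles converge as flat chains to the reduction of $\theta(t)\Sigma$. Each of them projects to $\Sigma$ mod $2$, so $\theta(t)$ is odd. Part $(ii)$ is Brakke's regularity theorem \cite{Brakke,KT,Tonegawa}.
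\end{proof}

\subsection{A Poincar\'e inequality for varifolds}
The next proposition replaces the pointwise convexity of $\psi$ used in \cite{TW,LS}. The idea of approximating an almost flat integral varifold by a $Q$-valued function is due to Almgren \cite{Almgren}, and Menne \cite{Menne} used it to prove Sobolev--Poincar\'e inequalities. We need the sharp constant, which we obtain by a blow-up in the normal direction.

\begin{proposition}\label{prop:poincare}
Let $\Lambda<(Q+1)|\Sigma|$, let $G$ be admissible, and let $K,\eta>0$. There is $\eps>0$ with the following property. Suppose $0<h\leq\eps$ and $\mu$ is the mass measure of an integral $n$-varifold with
$$\spt\mu\subset\overline{U_h},\qquad\mu(M)\leq\Lambda,\qquad\int|\bfH|^2d\mu\leq K .$$
Then $\int G\,d\mu\geq\lambda_Q\,\mu(\psi)-\eta h^2$.
\end{proposition}

\begin{proof}
Suppose this fails for varifolds $V_j$ with mass measures $\mu_j$ and $h_j\to0$. Then $\int G\,d\mu_j\leq Ch_j^2$, so by \eqref{eq:adm}
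\begin{equation}\label{eq:tilt}
\int\tau^2d\mu_j\leq Ch_j^2 .
\end{equation}
The map $w_j=v/h_j$ sends $\spt\mu_j$ into the closed unit disc bundle of $N\Sigma\subset\Sigma\times\R^N$. After passing to a subsequence, $(w_j)_\#\mu_j\to\nu$.

Define $P_j\colon T_x\Sigma\to N_x\Sigma$ by $P_jX=h_j^{-1}(SX)^\perp$, where $S$ also denotes orthogonal projection onto the tangent plane. Then $|P_j|\leq\tau/h_j$. On $Z_j=\{\tau>h_j^{1/2}\}$, the bound \eqref{eq:tilt} gives $\mu_j(Z_j)\to0$ and $\int_{Z_j}|P_j|\,d\mu_j\to0$. Along a further subsequence we thus have $(w_j)_\#(P_j\mu_j)\to P\nu$, where
$$\int|P|^2d\nu\leq\liminf_j\int_{M\setminus Z_j}|P_j|^2d\mu_j<\infty .$$
Using the first inequality in \eqref{eq:adm} on $Z_j$, and the second off $Z_j$, we get
$$\liminf_j h_j^{-2}\int G\,d\mu_j\geq\int|P|^2+\langle\cB w,w\rangle\,d\nu(w).$$
Since $h_j^{-2}\mu_j(\psi)\to\int|w|^2d\nu$, we reach a contradiction once we show
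\begin{equation}\label{eq:goal}
\int|P|^2+\langle\cB w,w\rangle\,d\nu\geq\lambda_Q\int|w|^2d\nu .
\end{equation}

\emph{Step 1: $\nu$ is a multiple-valued graph.} Regard $w_j$ as $\R^N$-valued, fix $z\in\mathbb Q^N$, and put $f_j=|w_j-z|^2$. By \eqref{eq:XW} we have $|\nabla^Sf_j|\leq C(1+\tau/h_j)$, so $\int|\nabla^Sf_j|\,d\mu_j\leq C$. Testing the first variation with cut-offs of $f_j$ gives, for almost every $r$,
$$\|\delta(V_j\res\{f_j<r\})\|(M)\leq\int|\bfH|\,d\mu_j+\frac{d}{dr}\int_{\{f_j<r\}}|\nabla^Sf_j|\,d\mu_j .$$
By Fatou's lemma, for almost every $r$ the right side is bounded along a subsequence. Allard's compactness theorem \cite[6.4]{Allard} then shows that $V_j\res\{f_j<r\}$ subconverges to an integral varifold supported in $\Sigma$. Let $O=\{w:|w-z|^2<r\}$. If $\nu(\partial O)=0$, the mass measure of this limit is the projection of $\nu\res O$ to $\Sigma$. That projection therefore has an integer density with respect to $\cH^n$.

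Taking $O$ large, we can disintegrate $\nu=\int_\Sigma\nu_x\,d\cH^n(x)$ with $\nu_x$ finite. Taking a countable family of such balls which is a basis for the topology of $\R^N$, we see that for almost every $x$ all the numbers $\nu_x(O)$ are integers. Hence $\nu_x=\sum_{i=1}^{q(x)}\delta_{u_i(x)}$ with $u_i(x)\in N_x\Sigma$ and $|u_i|\leq1$.

\emph{Step 2: the weak derivative.} Let $\phi$ be a smooth function on $N\Sigma$, with horizontal and vertical differentials $d^h\phi$ and $d^v\phi$. Let $X$ be a vector field on $\Sigma$, extended to $U$ by parallel transport along normal geodesics. We have
$$|SX-X|\leq\tau|X|,\qquad\dv_SX=(\dv_\Sigma X)\circ\pi+O(\tau+|v|).$$
With \eqref{eq:XW} this gives
$$\dv_S\big(\phi(w_j)X\big)=\phi\dv_\Sigma X+d^h\phi(X)+d^v\phi(P_jX)+O(\tau+h_j),$$
where $\phi$ and its differentials are evaluated at $w_j$. The integral of the left side equals $-\int\phi\langle\bfH,X\rangle d\mu_j$. Since $\bfH\perp S$, this is at most $C\int|\bfH|\tau\,d\mu_j\leq Ch_j$ in absolute value. In the limit,
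\begin{equation}\label{eq:weak}
\int\phi\dv_\Sigma X+d^h\phi(X)+d^v\phi(PX)\,d\nu=0 .
\end{equation}
The choice $\phi=1$ shows that $q$ is constant, and $q|\Sigma|\leq\Lambda$ forces $q\leq Q$. If $q=0$ then \eqref{eq:goal} is trivial, so let $q\geq1$ and $u=\sum_i[\![u_i]\!]$. By \eqref{eq:weak}, the function $\Phi=\sum_i\phi(u_i)$ lies in $W^{1,2}(\Sigma)$, and
\begin{equation}\label{eq:chain}
d\Phi=\sum_i(d^h\phi+d^v\phi\circ P)(u_i).
\end{equation}

\emph{Step 3: Lipschitz approximation.} Let $\phi$ come from a smooth $1$-Lipschitz function on $\R^N$. Then $|d\Phi|\leq f:=\sum_i(C+|P(u_i)|)\in L^2(\Sigma)$. If $f^*\in L^2(\Sigma)$ is the maximal function of $f$, it follows that
$$|\Phi(x)-\Phi(y)|\leq C\dist(x,y)\,(f^*(x)+f^*(y))$$
outside a null set. We take the supremum over a countable dense family of such $\phi$. By Kantorovich duality, the same bound holds for the distance between the $q$-points $u(x)$ and $u(y)$. Thus $u$ is $Ck$-Lipschitz on $\Omega_k=\{f^*\leq k\}$, after removing a null set, and $k^2|\Sigma\setminus\Omega_k|\to0$ as $k\to\infty$.

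Extend $u|_{\Omega_k}$ to a $Ck$-Lipschitz $q$-valued map on $\Sigma$ by \cite[Theorem 1.7]{DS11}. Project its values onto the unit ball of $\R^N$ and then onto $N_x\Sigma$. This gives a $Ck$-Lipschitz section $u^k$, with $|u^k_i|\leq1$, which equals $u$ on $\Omega_k$. Almost everywhere on $\Omega_k$, the differential of $\sum_i\phi(u_i^k)$ agrees with \eqref{eq:chain} for a countable $C^1$-dense family of $\phi$, hence for all $\phi$. At a point of differentiability, coinciding values of $u^k$ have the same derivative \cite[\S1.3]{DS11}. Choosing $\phi$ supported near one value and using the chain rule, we obtain $\nabla^\perp u^k_i=P(u_i)$ almost everywhere on $\Omega_k$. Therefore
$$\int|P|^2+\langle\cB w,w\rangle\,d\nu=\lim_k\cJ(u^k)\geq\lambda_q\lim_k\int_\Sigma|u^k|^2\geq\lambda_Q\int|w|^2d\nu,$$
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(i)$]
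Fix $T\geq1$ and put $\bar h=e^{C_0T}h(0)$. By \eqref{eq:short} we may assume $\bar h>0$, and for small $h(0)$ we have $h\leq\bar h$ on $[0,T]$. Inserting $e^{2\lambda_Qt}\psi$ into \eqref{eq:brakke} gives
$$e^{2\lambda_Q(T-1)}\mu_{T-1}(\psi)\leq\Lambda h(0)^2+2\int_0^{T-1}e^{2\lambda_Qt}\Big(\lambda_Q\mu_t(\psi)-\int G_1\,d\mu_t\Big)dt .$$
The times at which $\int|\bfH|^2d\mu_t>K$ have measure at most $\Lambda/K$, and there the bracket is at most $C\bar h^2$ by \eqref{eq:adm}. At almost all other times it is at most $\eta\bar h^2$ by Proposition \ref{prop:poincare}, provided $h(0)$ is small. We choose $K$ large and $\eta$ small, depending on $T$, so that the right side is at most $2\Lambda h(0)^2$. By \eqref{eq:short} there is then $\eps(T)>0$ such that
$$h(T)\leq C_1e^{-\lambda_QT}h(0)\quad\text{whenever }h(0)\leq\eps(T),$$
where $C_1$ does not depend on $T$. Now fix $T$ with $C_1e^{-\lambda_QT}\leq e^{-\lambda T}$. Iteration gives $h(kT)\leq e^{-\lambda kT}h(0)$ for all $k\in\N$, and \eqref{eq:short} yields \eqref{eq:decay}.

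Finally, apply Lemma \ref{lem:limit} to $\{\mu_{t_j+t}\}$ for any sequence $t_j\to\infty$. The limit has constant multiplicity $\theta=\lim_{t\to\infty}\mu_t(M)/|\Sigma|$, which does not depend on the sequence. The remaining claims follow.
\end{proof}

\subsection{Optimality of the rate}
We start the flow from the graph of an almost minimising section, whose height we must first control.

\begin{lemma}\label{lem:bounded}
There are Lipschitz $Q$-valued normal sections $u^j$ with $\int_\Sigma|u^j|^2=1$, $\cJ(u^j)\to\lambda_Q$ and $\sup_j\|u^j\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $\cJ(u)<(\lambda_Q+\eta)\int|u|^2$. On $\{|u|>0\}$ put $\omega=u/|u|$ and $\mathcal V=\sum_i(|\nabla^\perp\omega_i|^2+\langle\cB\omega_i,\omega_i\rangle)$. The function $\mathcal V$ is locally bounded, and it is bounded below independently of $u$. Since $|\omega|=1$,
$$\cJ(\phi\omega)=\int|\nabla\phi|^2+\mathcal V\phi^2$$
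for Lipschitz $\phi$ with compact support in $\{|u|>0\}$. Take $\phi=(|u|-\delta)_+$ with $\delta$ small. This shows that $-\Delta+\mathcal V$ has first Dirichlet eigenvalue below $\lambda_Q+\eta$ on some smooth open set $\Omega\Subset\{|u|>0\}$.

Let $\phi\geq0$ be an $L^2$-normalised first eigenfunction, extended by zero. It is Lipschitz by $W^{2,p}$ estimates, and $\Delta\phi\geq-C\phi$ weakly on $\Sigma$, with $C$ independent of $u$ and $\eta$. Hence $\phi\leq C$. The sections $\phi\omega$, for $\eta=1/j$, have the required properties.
\end{proof}

For a Lipschitz $Q$-valued section $u$ and small $s>0$, the graph $\Gamma(su)$ of $\exp(su)$ is an integral cycle of degree $Q$; see \cite{DS15}. By \eqref{eq:jac}, its $i$th sheet has $\tau^2=s^2|\nabla^\perp u_i|^2+O(s^3)$. Since all sheets project to $\Sigma$ preserving orientation, we obtain
\begin{equation}\label{eq:graph}
\bfM[\Gamma(su)]-Q|\Sigma|=\tfrac12\int G_2\,d\|\Gamma(su)\|=\tfrac12s^2\cJ(u)+O(s^3).
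\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} $(ii)$]
Write $\lambda=\lambda_Q$, take $u^j$ from Lemma \ref{lem:bounded}, and let $s_j\to0$. Let $\mu_t$, whose index $j$ we suppress, be an enhanced Brakke flow starting at $\Gamma(s_ju^j)$. Define
\begin{gather*}
I(t)=s_j^{-2}\mu_t(\psi),\qquad E(t)=2s_j^{-2}\big(\mu_t(M)-Q|\Sigma|\big),\\
a(t)=s_j^{-2}\int G_1\,d\mu_t,\qquad D(t)=s_j^{-2}\int|\bfH|^2d\mu_t .
\end{gather*}
By \eqref{eq:graph}, if $s_j\to0$ fast enough then $I(0)\to1$ and $E(0)\to\lambda$. In particular $\mu_0(M)\leq\Lambda$ for large $j$. Fix $T$. Below, $C$ is independent of $j$, and $o(1)$ is uniform on $[0,T]$ as $j\to\infty$.

On $[0,T]$ we have $h<Cs_j$ by \eqref{eq:short}, hence $I\leq C$, and $E\geq-C$ by \eqref{eq:degree}. From \eqref{eq:brakke},
\begin{equation}\label{eq:E}
E(t)\leq E(0)-2\int_0^tD,\qquad\text{and so}\qquad\int_0^TD\leq C .
\end{equation}
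We now use \eqref{eq:brakke} with $\psi$ and with $C^2s_j^2-\psi$, which is positive on the support of the flow. Since $\mu_0(M)-\mu_t(M)\leq Cs_j^2$, the two inequalities combine to give
\begin{equation}\label{eq:I}
I(t)=1-2\int_0^ta+o(1).
\end{equation}
Moreover $a=-\frac12s_j^{-2}\int\langle\nabla\psi,\bfH\rangle d\mu_t$, so $a^2\leq ID$ and therefore $D\geq2\lambda a-\lambda^2I$. Set $b=a-\lambda I$. By \eqref{eq:E} and \eqref{eq:I},
\begin{equation}\label{eq:EI}
E(t)-\lambda I(t)\leq2\int_0^t(\lambda a-D)+o(1)\leq2|\lambda|\int_0^t|b|+o(1).
\end{equation}

Call $t$ \emph{good} if $\mu_t$ is integral and $\int|\bfH|^2d\mu_t\leq1$. At a good time $s_j^{-2}\int G_2\,d\mu_t\leq E$, by \eqref{eq:degree} and $\|\Gamma_t\|\leq\mu_t$. Proposition \ref{prop:poincare}, applied to $G_1$ and to $G_3$, thus gives
$$b\geq-o(1),\qquad\kappa b\leq(1+\kappa)(E-\lambda I)+o(1).$$
Together with \eqref{eq:EI}, this shows that $|b(t)|\leq C\int_0^t|b|+o(1)$ at good times. The other times have measure at most $Cs_j^2$. As $|b|\leq C(1+\sqrt D)$, the integral of $|b|$ over them tends to zero by \eqref{eq:E}. Gronwall's inequality now gives $\int_0^T|b|\to0$.

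Hence \eqref{eq:I} becomes $I(t)=1-2\lambda\int_0^tI+o(1)$, and $I(T)\to e^{-2\lambda T}$. We have $\Lambda h(T)^2\geq s_j^2I(T)$ and $0<h(0)\leq s_j\sup_k\|u^k\|_\infty$. The lower bound follows for large $j$, with $c$ independent of $T$.

If $\lambda<0$, then $\mu_0(M)<Q|\Sigma|$ for large $j$. If the flow stays in $U$ for all time, \eqref{eq:degree} then bounds $h(t)$ away from zero.
\end{proof}

\section{Extension to local minimisers}\label{sec:min}

The argument follows that of \cite{LS} in using Brakke's theorem at multiplicity one. White's parity theorem excludes multiplicity two, and we replace the barrier by the fact that a flow near a local minimiser has little volume to lose.

\begin{proof}[Proof of Theorem \ref{thm:three}]
We consider cyclic enhanced flows of mass at most $\Lambda<3|\Sigma|$, or arbitrary enhanced flows if $\Lambda<2|\Sigma|$. For such flows of degree one, Lemma \ref{lem:limit} forces $\theta\equiv1$. Arguing by contradiction, we obtain the following statement.
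\begin{itemize}
\item[$(*)$] For all $l\in\N$ and $\delta>0$ there is $\rho_0\in(0,r_0)$ such that, if $h(s)\leq\rho_0$ and $\Gamma_s$ has degree one, then on $[s+1,s+3]$ the flow is a smooth flow of normal graphs of $C^l$-norm at most $\delta$.
\end{itemize}

Assume $(a)$. Choose $k\geq2$ and $\delta>0$ such that $(a)$ holds among graphs of $C^k$-norm at most $\delta$, and take $\rho_0$ from $(*)$ with $l=k+3$. Let $\rho\leq\rho_0$. We claim that $h\leq\rho$ for all time if $h(0)$ is small.

If not, there are flows with $h_j(0)\to0$ and $t_j=\inf\{t:h_j(t)>\rho\}<\infty$. By \eqref{eq:short}, $t_j\to\infty$. By $(*)$, the flows are graphical on $[1,t_j+2]$, so $h_j(t_j)=\rho$. Their volumes at time $1$ tend to $|\Sigma|$ by Lemma \ref{lem:limit}, while their volumes at time $t_j+1$ are at least $|\Sigma|$ by $(a)$. Therefore
$$\int_{t_j}^{t_j+1}\!\!\int|\bfH|^2d\mu^j_t\,dt\to0 .$$
By the Arzel\`a--Ascoli theorem, the flows on $[t_j,t_j+1]$ subconverge in $C^k$ to a family of minimal graphs, the first of which has height $\rho$. This contradicts $(a)$ and proves the claim.

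A flow with small $h(0)$ is thus graphical for all $t\geq1$, and $\int_t^{t+1}\int|\bfH|^2\to0$ as $t\to\infty$. The same compactness argument shows that $h(t)\to0$, and $(*)$ makes the convergence smooth. This proves $(b)$.

Conversely, assume $(b)$ and let $\Gamma$ be a $C^1$-small graph. The flow of Theorem \ref{thm:existence} starting at $\Gamma$ converges to $\Sigma$, so $|\Gamma|\geq|\Sigma|$. If $\Gamma$ is minimal, then $(b)$ applies to its static flow, so $\Gamma=\Sigma$. This is $(a)$.

Finally, suppose $(b)$ holds for some $\Lambda>3|\Sigma|$. Let $\Sigma_\pm$ be the graphs of $\pm u$, where $u$ is a small smooth section transverse to zero. By $(b)$, the flows of Theorem \ref{thm:existence} starting at $\Sigma_+$ and $\Sigma_-$ converge to $\Sigma$. Add these two flows to the static flow of $-\Sigma$. The sum satisfies \eqref{eq:brakke} by the convexity of $|\bfH|^2$, and no mass cancels at time zero. It is therefore a cyclic enhanced flow starting at $\Sigma_++\Sigma_--\Sigma$, a cycle of degree one and mass below $\Lambda$. It converges to $3\,\cH^n\res\Sigma$, contradicting $(b)$.
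\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:end}]
Let $Q=2$ or $Q=3$ respectively. By Theorem \ref{thm:main} $(i)$ and Lemma \ref{lem:limit}, the flow converges to $\Sigma$ with multiplicity $1$ or $Q$, and smoothly in the first case. In the second case its mass is constant. Then $\bfH=0$ and each $\mu_t(\phi)$ with $\phi\geq0$ is non-increasing, so the flow is static. Thus $\Gamma$ is supported in $\Sigma$ and has degree one. This gives $\Gamma=\Sigma$, which contradicts $\bfM[\Gamma]=Q|\Sigma|$.
\end{proof}

\section{Dependence on the mass}\label{sec:mass}

We first observe that the conditions $\lambda_Q>0$ are all different.

\begin{example}
Let $\Sigma$ be the closed geodesic $\{z=0\}$ in the quotient of $\R\times\mathbb C$ by $(s,z)\mapsto(s+1,e^{i\alpha}z)$, with a metric equal to $(1-\gamma|z|^2)ds^2+|dz|^2$ near $\Sigma$. Then $\cB=-\gamma$. A Lipschitz $Q$-valued map on an interval splits into Lipschitz branches \cite[Proposition 1.2]{DS11}. A $Q$-valued section is therefore a union of sections over covers of $\Sigma$, and
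$$\lambda_Q=\min_{1\leq k\leq Q}k^{-2}\dist(k\alpha,2\pi\mathbb Z)^2-\gamma .$$
For $\alpha=2\pi/(Q+1)$ and small $\gamma>0$ we get $\lambda_Q>0>\lambda_{Q+1}$. Theorem \ref{thm:main} $(i)$ thus applies to submanifolds on which $\cB$ is negative definite. By part $(ii)$, strict stability does not suffice once the mass bound is dropped.
\end{example}

Let $\sigma(x)$ be the least eigenvalue of $\cB$ at $x$, and let $\lambda_*$ be the lowest eigenvalue of the scalar operator $-\Delta+\sigma$. Kato's inequality gives $\lambda_Q\geq\lambda_*\geq\min\sigma$. For hypersurfaces, the two-valued section obtained by multiplying both unit normals by the first eigenfunction shows that $\lambda_Q=\lambda_*$ for $Q\geq2$. The next result extends the barrier argument of \cite{LS}, and with it \cite[Theorem 1.3]{LS}.

\begin{proposition}\label{prop:uniform}
If $0<\lambda<\lambda_*$, there are $\eps,C>0$ such that \eqref{eq:decay} holds for every integral Brakke flow of dimension at least $n$, of any mass, with $h(0)\leq\eps$.
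\end{proposition}

\begin{proof}
Take a smooth potential slightly below $\sigma$, and let $\chi$ be the logarithm of its positive first eigenfunction. Then $\sigma-\Delta\chi-|\nabla\chi|^2\geq\lambda'$ for some $\lambda'>\lambda$. Extend $\chi$ to $U$ by $\pi$. Away from $\Sigma$, put $r=|v|$, $\ell=\log r-\chi$ and $\beta=\nabla^S\log r$, so that $|\beta|\leq\tau/r$. We have
$$\dv_S\nabla\log r=G_1/r^2-2|\beta|^2,\qquad\dv_S\nabla\chi=\Delta_\Sigma\chi+O(\tau+r).$$
Using \eqref{eq:G1} and $\tau\leq r(1+\tau^2/r^2)$, we obtain
$$\dv_S\nabla\ell\geq\sigma-\Delta_\Sigma\chi-(1+Cr)|\beta|^2-Cr .$$
Now $\beta=\nabla^S\ell+\nabla^S\chi$ and $|\nabla^S\chi|^2\leq|\nabla^\Sigma\chi|^2+Cr$. For a large even integer $k$ and a small $r_1$, Young's inequality therefore gives $\dv_S\nabla\ell+k|\nabla^S\ell|^2\geq\lambda$ when $r<r_1$.

The smooth function $F=r^ke^{-k\chi}=e^{k\ell}$ thus satisfies $\dv_S\nabla F\geq k\lambda F$ on $U_{r_1}$. By averaging over $n$-dimensional subspaces, this inequality also holds for planes of higher dimension, and so does the first estimate in \eqref{eq:short} after enlarging $C_0$. Lemma \ref{lem:barrier}, applied to $e^{k\lambda t}F-\max_{\spt\mu_0}F$, gives \eqref{eq:decay} as long as the flow stays in $U_{r_1}$. For small $\eps$ it stays there for all time, by \eqref{eq:short} and induction over unit time intervals.
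\end{proof}

One might hope to replace $\lambda_*$ by $\inf_Q\lambda_Q$ in Proposition \ref{prop:uniform}. This is false.

\begin{proposition}\label{prop:hyp}
There are a totally geodesic surface $\Sigma\subset M^4$ with $\lambda_Q\geq\frac18$ for all $Q$, and $\rho>0$, such that for every $\eps\in(0,\rho)$ some integral Brakke flow with $h(0)=\eps$ leaves $U_\rho$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a closed oriented hyperbolic surface. Take a Hermitian line bundle over $\Sigma$ with connection form $\omega$ satisfying $d\omega=\frac12\mathrm{vol}_\Sigma$, and let $M$ be its fibrewise one-point compactification. Give $M$ a smooth metric $a(r)g_\Sigma+dr^2+b(r)^2\omega^2$, where $a=1-\frac3{16}r^2$ and $b=r$ for $r\leq1$. The zero section is totally geodesic, with $\cB=-\frac38$. Stokes' theorem for $r^2\omega$ on the graph of a $Q$-valued section gives
$$\frac12\int_\Sigma|u|^2=-2\int_\Sigma\sum_i\det\nabla^\perp u_i\leq\int_\Sigma\sum_i|\nabla^\perp u_i|^2 .$$
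Hence $\lambda_Q\geq\frac18$.

Let $\widetilde M$ be the pull-back of $M$ to the upper half-plane $\{(x,y):y>0\}$, with fibre angle $\vartheta$ chosen so that $\omega=d\vartheta+dx/(2y)$. The group of maps $(x,y)\mapsto(cx+d,cy)$ acts isometrically and cocompactly on $\widetilde M$. It acts transitively on each surface $\Pi_s=\{r=s,\ \vartheta=0\}$. The reflection $(x,\vartheta)\mapsto(-x,-\vartheta)$ shows that the mean curvature of $\Pi_s$ is a multiple of $\partial_r$. The area form of $\Pi_s$ is the hyperbolic one multiplied by
$$\sqrt{a(s)\big(a(s)+s^2/4\big)}=1-s^2/16+O(s^4).$$
So $\Pi_{s(t)}$ is a mean curvature flow when $s(t)$ solves an equation of the form $\dot s=s/8+O(s^3)$. For a fixed small $\rho$, the solution with $s(0)=\eps<\rho$ reaches $2\rho$ at a finite time $T$. It remains to follow this solution by a flow of finite mass.

Let $Z_t=\Pi_{s(t)}\cup\Pi_0$. Choose a smooth invariant function $F$ on $\widetilde M\times[0,T]$ which equals $\dist^2(\cdot,Z_t)$ near $Z_t$ and is positive elsewhere. Then
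$$\partial_tF-\dv_S\nabla F\leq CF\quad\text{for all $2$-planes }S.$$
Near $Z_t$ this follows from \eqref{eq:hess}, which holds for any submanifold, together with $\tr A_v=\langle\bfH,v\rangle=-\frac12\partial_tF$. Elsewhere it follows from cocompactness. Let $\phi$ be the hyperbolic cosine of the distance in the base from a fixed point, and let $B_R$ be the discs about that point. After enlarging $C$ we have $|\dv_S\nabla\phi|\leq C\phi$. For every $\eta>0$, the function
$$f=e^{-Ct}\big(F-\eta e^{2Ct}\phi\big)$$
then satisfies $\partial_tf\leq\dv_S\nabla f$. Choose $R$ with $\eta\cosh R>\sup F$, so that $f<0$ outside the region over $B_R$.

Surface groups are residually finite, so the region over $B_{R+2}$ embeds in a finite cover $M'$ of $M$. In $M'$, take an enhanced Brakke flow starting at the boundary of the piece of $\{0\leq r\leq\eps,\ \vartheta=0\}$ lying over $B_{R+1}$. By Lemma \ref{lem:barrier}, $f\leq0$ on its support. For small $\eta$, the part of the flow over $B_1$ therefore stays in an arbitrarily thin neighbourhood of $Z_t$ up to time $T$.

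The piece of $\Gamma_t$ near $\Pi_{s(t)}$ has a degree over $B_1$. This degree is continuous in $t$ and initially equals $\pm1$. So $\spt\mu_T$ contains points close to $\Pi_{2\rho}$. The push-forward of the flow to $M$ is again an integral Brakke flow, by the convexity of $|\bfH|^2$, and it has the required properties.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Complex submanifolds}
For complex submanifolds the positivity of $\lambda_Q$ follows from a holomorphic condition which does not involve the metric.

\begin{proposition}\label{prop:complex}
Let $\Sigma$ be a compact connected complex submanifold of a K\"ahler manifold, with holomorphic normal bundle $\mathcal N$. If
$$H^0(\Sigma,\mathrm{Sym}^k\mathcal N)=0\quad\text{for }1\leq k\leq Q,$$
then $\lambda_Q>0$. If $\mathcal N$ is a line bundle, the converse also holds.
\end{proposition}

\begin{proof}
Let $\Omega$ be the K\"ahler calibration and $J$ the complex structure. On the graph of a small linear map $P\colon T_x\Sigma\to N_x\Sigma$, the value of $\Omega$ is $1-|P^{0,1}|^2+O(|P|^3)$, where $P^{0,1}=\frac12(P+JPJ)$. By \eqref{eq:jac}, the tangent planes of $\Gamma(su)$ are parallel translates of the graphs of $s\nabla^\perp u_i+O(s^2)$. Since $\Omega$ is parallel and $\Gamma(su)(\Omega)=Q|\Sigma|$, comparison with \eqref{eq:graph} gives the $Q$-valued form of the classical identity
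$$\cJ(u)=2\int_\Sigma\sum_i|\bar\partial u_i|^2 .$$
In particular $\lambda_Q\geq0$.

Suppose $\lambda_Q=0$ and take $u^j$ from Lemma \ref{lem:bounded}. The power sums $s^j_k=\sum_i(u^j_i)^k$ are Lipschitz sections of $\mathrm{Sym}^k\mathcal N$, and $\bar\partial s^j_k\to0$ in $L^2$ because the $u^j$ are uniformly bounded. If these bundles have no holomorphic sections for $k\leq Q$, the elliptic estimate $\|s\|_{L^2}\leq C\|\bar\partial s\|_{L^2}$ gives $s_k^j\to0$ in $L^2$. Newton's identities, applied to each component of $u^j$, show that $u^j\to0$ almost everywhere along a subsequence. By bounded convergence this contradicts $\int|u^j|^2=1$.

Conversely, let $\mathcal N$ be a line bundle and $s\neq0$ a holomorphic section of $\mathcal N^k$ with $k\leq Q$. Its $k$th roots form a bounded $k$-valued section $u$, which is holomorphic off the zero set of $s$. That set has zero capacity. So there are Lipschitz cut-offs $\zeta_j$, vanishing near it, with $\zeta_j\to1$ in $W^{1,2}$. Then $\cJ(\zeta_ju)\to0$, and $\lambda_Q\leq\lambda_k=0$.
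\end{proof}

In particular, a smooth compact connected holomorphic curve of negative self-intersection in any K\"ahler surface has $\lambda_Q>0$ for all $Q$. Theorem \ref{thm:main} $(i)$ and Corollary \ref{cor:unique} apply to it with every mass bound.

\subsection{Special Lagrangians}
Let $L$ be a compact connected embedded special Lagrangian in a Ricci-flat Calabi--Yau manifold. It is strongly stable precisely when its Ricci curvature is positive \cite{TW}. By McLean's theorem \cite{McLean}, it is strictly stable if $b_1(L)=0$, and it moves in a non-trivial family of special Lagrangians otherwise. Hence the conclusion $(b)$ of Theorem \ref{thm:three} holds for $L$ if and only if $b_1(L)=0$.

In \cite[\S3.1]{LS}, Theorem \ref{thm:LS} is applied to the Lagrangians constructed by Neves \cite{Neves}, which are $C^0$-close to $L$, have mass below $2|L|$, and become singular under the smooth flow. Theorem \ref{thm:three} shows that Ilmanen's flow carries such Lagrangians through their singularities and converges smoothly to $L$ whenever $b_1(L)=0$. No curvature assumption on $L$ is needed.

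In complex dimension two, a special Lagrangian sphere becomes a holomorphic curve of self-intersection $-2$ after hyperk\"ahler rotation. It therefore satisfies $\lambda_Q>0$ for all $Q$. Given any mass bound, every cyclic enhanced flow that starts close enough to $L$, in the class of $L$, converges to an odd multiple of $L$, and its height decays exponentially.

\appendix

\section{Barrier and mean value estimates}\label{app}

The first lemma is a version of White's barrier theorem, which is recalled in \cite[Appendix A]{LS}. It holds for Brakke flows of any dimension.

\begin{lemma}\label{lem:barrier}
Let $f$ be smooth on $M\times[0,T]$. Suppose that $\partial_tf\leq\dv_S\nabla f$, for all planes $S$ of the dimension of the flow, at every point of $\spt\mu_t$ where $f>0$. If $f\leq0$ on $\spt\mu_0$, then $f\leq0$ on $\spt\mu_t$ for all $t\leq T$.
\end{lemma}

\begin{proof}
Insert $f_+^4$ into \eqref{eq:brakke} and use the first variation formula. This gives
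$$\mu_t(f_+^4)\leq\int_0^t\!\!\int4f_+^3\,(\partial_tf-\dv_S\nabla f)\,d\mu_s\,ds\leq0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{eq:short}]
We have $\dv_S\nabla\psi\geq-2C\psi$ on all of $M$, by \eqref{eq:G1} on $U$ and by compactness elsewhere. So $f=e^{-2Ct}\psi$ satisfies $\partial_tf\leq\dv_S\nabla f$. The first estimate follows from Lemma \ref{lem:barrier} applied to $f-h(0)^2$.

The second is the standard consequence of Huisken's monotonicity formula; compare \cite[\S6]{KT}. Let $\Phi$ be an $n$-dimensional backward heat kernel on $\R^N$, let $D^\perp\Phi$ be the part of its gradient normal to $S$, and let $\mathbf k$ be the trace over $S$ of the second fundamental form of $M\subset\R^N$. Inserting $f\Phi$ into \eqref{eq:brakke} and completing the square gives, in integrated form,
$$\frac{d}{dt}\mu_t(f\Phi)\leq\int\Phi\,(\partial_tf-\dv_S\nabla f)-f\Phi\Big|\bfH+\frac{\mathbf k}2-\frac{D^\perp\Phi}{\Phi}\Big|^2+\frac{|\mathbf k|^2}4f\Phi\,d\mu_t\leq C\mu_t(f\Phi).$$
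Let $t'\in[T-\frac12,T)$ be a time at which $\mu_{t'}$ is integral, and let $p'$ be a point at which it has a tangent plane of multiplicity at least one. Centre $\Phi$ at $(p',t'+s)$ and let $s\downarrow0$. We obtain $\psi(p')\leq C\mu_{T-1}(\psi)$.

By \eqref{eq:brakke}, if the flow vanishes near a point for almost all times just before $T$, then $\mu_T$ vanishes near that point. So every point of $\spt\mu_T$ is a limit of such points $p'$, and the estimate follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Almgren} F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{DS11} C.~De Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

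\bibitem{DS15} C.~De Lellis and E.~Spadaro, \emph{Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 1239--1269.

\bibitem{FS} A.~Fraser and R.~Schoen, \emph{Stability and largeness properties of minimal surfaces in higher codimension}, arXiv:2303.07423.

\bibitem{Ilmanen} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem{KT} K.~Kasai and Y.~Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.

\bibitem{LT} P.-H. Lee and C.-J. Tsai, \emph{Dynamical stability of minimal Lagrangians in K\"ahler--Einstein manifolds of non-positive curvature}, arXiv:2406.04602.

\bibitem{LS} J.~D. Lotay and F.~Schulze, \emph{Consequences of strong stability of minimal submanifolds}, arXiv:1802.03941.

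\bibitem{McLean} R.~C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem{Menne} U.~Menne, \emph{A Sobolev Poincar\'e type inequality for integral varifolds}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 369--408.

\bibitem{MS} A.~Mramor and A.~Sun, \emph{On the long-time limit of the mean curvature flow in closed manifolds}, arXiv:2412.03475.

\bibitem{Naito} H.~Naito, \emph{A stable manifold theorem for the gradient flow of geometric variational problems associated with quasi-linear parabolic equations}, Compositio Math. \textbf{68} (1988), 221--239.

\bibitem{Neves} A.~Neves, \emph{Finite time singularities for Lagrangian mean curvature flow}, Ann. of Math. (2) \textbf{177} (2013), 1029--1076.

\bibitem{Simon83} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

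\bibitem{Stuvard} S.~Stuvard, \emph{Multiple valued Jacobi fields}, arXiv:1701.08753.

\bibitem{Tonegawa} Y.~Tonegawa, \emph{A second derivative H\"older estimate for weak mean curvature flow}, Adv. Calc. Var. \textbf{7} (2014), 91--138.

\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition on minimal submanifolds and its implications}, arXiv:1710.00433.

\bibitem{White} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

\end{thebibliography}

\end{document}
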